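\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Mixing and geometric control]{Exponential mixing for random nonlinear wave equations: geometric control and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the locally damped cubic wave equation in dimension three with a time-dependent or random force. On the flat torus, suppose that the undamped set does not wind around in three independent directions. We prove that the geometric control condition is then necessary and sufficient for asymptotic compactness, and for exponential mixing under bounded localized noise of any amplitude. In this setting there may be no multiplier that controls the energy.

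We also prove that geometric control alone does not imply asymptotic compactness. On a curved torus satisfying this condition, the complex cubic equation has solutions of arbitrarily large constant energy $E$, sustained by smooth forces of size $\exp(-cE^{1/4})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Linear damped waves decay exponentially exactly when every ray meets the damping. This is the geometric control condition (GCC). For the randomly forced cubic wave equation, Liu, Wei, Xiang, Zhang and Zhao \cite{LWXZZ} proved exponential mixing under a stronger condition of multiplier type. In \cite[Section 1.3.2]{LWXZZ} they raise the problem of replacing it by the GCC. They identify the missing step as \emph{asymptotic compactness}: the existence of a compact set that attracts all solutions of the forced equation.

\begin{center}
\emph{Is geometric control the right condition for the mixing of nonlinear waves?}
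\end{center}

\noindent We address this question for the equation
\begin{equation}\label{eq}
\partial_t^2u-\Delta u+q(x)u+a(x)\partial_tu+|u|^2u=f(t,x)
\end{equation}
on a closed three-dimensional manifold, with smooth coefficients $q>0$ and $a\ge0$. Theorem~\ref{A} gives a positive answer on the flat torus, under a topological restriction on the undamped set. Theorem~\ref{B} shows that the missing step cannot be deduced from the GCC in general.

\subsection{Geometric control and nonlinear waves}

\subsubsection{Historical background}
The GCC is due to Rauch--Taylor \cite{RT} and Bardos--Lebeau--Rauch \cite{BLR}. For defocusing equations without force, Zuazua \cite{Zua} obtained exponential decay by the multiplier method of Lions \cite{Lions}; see \cite{Miller} for a comparison of the two geometric conditions. Following Dehman--Lebeau--Zuazua \cite{DLZ}, Joly and Laurent \cite{JL} proved decay under the GCC alone, with constants that depend on the initial energy. Attractors for autonomous equations were constructed in \cite{FZ,JL}, where the monotonicity of the energy is essential.

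Exponential mixing for white-forced waves was proved by Martirosyan \cite{Mar}, and for the cubic equation with degenerate noise by Liu--Lu \cite{LL}. Localized damping was treated in \cite{LWXZZ}. That approach has since led to large deviations \cite{CLXZ} and to mixing for Schr\"odinger equations \cite{CXZZ,CXZ}. To our knowledge, all results on locally damped cubic waves with a large time-dependent force assume a multiplier condition.

\subsubsection{The obstruction at high energy}
A time-dependent force can increase the energy. One must therefore show that \emph{every} solution of very large energy dissipates more than it receives. Decay estimates with energy-dependent constants do not give this. The classical argument uses a vector field $X$ whose symmetrized gradient is positive definite on $\{a=0\}$, and the GCC does not provide such a field. Moreover, a large wave changes the medium in which it travels, so its energy need not follow the rays.

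\subsection{Random wave equations}

Write $\cH^s=H^{1+s}\times H^s$, $\cH=\cH^0$, $u[t]=(u,\partial_tu)(t)$, and
$$
E_u(t)=\int\Big(\tfrac12|\partial_tu|^2+\tfrac12|\nabla u|^2+\tfrac12q|u|^2+\tfrac14|u|^4\Big).
$$
Equation \eqref{eq} is globally well posed in $\cH$ for $f\in L^1_{\rm loc}L^2$. By the \emph{flat setting} we mean $\T^3=\R^3/(2\pi\Z)^3$ with $q\equiv1$.

\subsubsection{Main results}
We use two conditions on the damping, the second only in the flat setting.

\begin{itemize}
\item[\bf(GCC)] \emph{Every complete geodesic meets $\{a>0\}$.}
\item[\bf(NP)] ({\bf No full percolation}) \emph{The set $\{a=0\}$ is covered by finitely many disjoint open sets $O_i$. On each of them there is a function $h_i$ whose gradient is a constant unit vector $\nu_i$.}
\end{itemize}
Thus (NP) says that the winding vectors of the loops in $O_i$ do not span $\R^3$.

Let $\chi\in C^\infty(\T^3)$ be nonnegative, and positive on the three planes $\{x_i=0\}$. Given $T>0$, fix real functions $\varphi_j\in C^\infty([0,T]\times\T^3)$, $j\ge1$, with dense span in $L^2$ and with $\|\chi\varphi_j\|_{L^\infty H^1}\le1$. The random force is
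\begin{equation}\label{noise}
f(t,x)=\chi(x)\sum_{j\ge1}b_j\xi_j^n\varphi_j(t-nT,x),\qquad t\in[nT,(n+1)T).
\end{equation}
Here $b_j\ge0$ is a summable sequence and the $\xi^n_j$ are independent. The law of $\xi_j^n$ has a density $\rho_j\in C^1(\R)$ supported in $[-1,1]$, with $\rho_j(0)>0$. We denote laws by $\mathscr D(\cdot)$, and by $\|\cdot\|_L^*$ the norm dual to $\|\cdot\|_\infty+\operatorname{Lip}(\cdot)$ on $\cH$.

\begin{thm}\label{A}
Consider real solutions of \eqref{eq}, \eqref{noise} in the flat setting, and assume {\rm(NP)}.
\begin{enumerate}
\item Suppose that {\rm(GCC)} holds. There is $T_*>0$ such that for all $T\ge T_*$ and $B>0$ one can find $J$ with the following property. If $\sum b_j\le B$ and $b_1,\dots,b_J>0$, then the Markov chain $u[nT]$ has a unique invariant measure $\mu_*$ on $\cH$. Its support is compact, and there are $C,\beta>0$ such that
$$
\|\mathscr D(u[nT])-\mu_*\|_L^*\le Ce^{CE_u(0)-\beta n}\qquad\text{for all }u[0]\in\cH,\ n\ge0.
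$$
\item Suppose that {\rm(GCC)} fails. Then for every noise \eqref{noise}, every probability measure $\mu$ on $\cH$ and every $n$,
$$
\sup_{\|u[0]\|_{\cH}\le1}\|\mathscr D(u[nT])-\mu\|_L^*\ge\tfrac14 .
$$
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
There are a smooth metric on the three-torus, smooth functions $q>0$ and $a\ge0$ satisfying {\rm(GCC)}, and $c>0$, with the following property. For all $\lambda$ in an unbounded subset of $(0,\infty)$, equation \eqref{eq} has a smooth complex solution $u=e^{-i\omega t}\Phi_\lambda(x)$ with force $f=e^{-i\omega t}F_\lambda(x)$, where $\omega=\lambda+O(\lambda^{-1})$ and
$$
c\lambda^4\le E_u\le c^{-1}\lambda^4,\qquad \|F_\lambda\|_{C^k}\le C_ke^{-c\lambda}\quad\text{for every }k.
$$
In particular, for any $s\ge0$ and $R>0$, no bounded subset of $\cH$ attracts all solutions with $\|f\|_{L^\infty(\R^+;H^s)}\le R$.
\end{thm}

\subsubsection{Discussion of the results}\

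\smallskip\noindent{\bf The geometry.}
On the torus, the counterpart of the condition in \cite{LWXZZ} is that $a>0$ on all three coordinate planes. Condition (NP) already holds if $a>0$ on one plane, or on one graph $x_3=\gamma(x_1,x_2)$.

Under (GCC) and (NP) a classical multiplier may not exist. In a horizontal plane, join $A=0$ to $A'=\frac{2\pi}3(1,1)$ by the three segments
$$
v_1=\tfrac{2\pi}3(1,1),\qquad v_2=\tfrac{2\pi}3(-2,1),\qquad v_3=\tfrac{2\pi}3(1,-2).
$$
Let $\{a=0\}$ be a thin closed neighborhood of this network. It contains no complete line, so both conditions hold. However, every vector field $X$ on $\T^3$ satisfies
$$
\sum_i\int_0^1v_i\cdot DX(A+sv_i)v_i\,ds=(v_1+v_2+v_3)\cdot(X(A')-X(A))=0 .
$$

\smallskip\noindent{\bf What is not settled.}
Theorem~\ref{A} leaves open the undamped sets that percolate in three directions, as well as curved domains with boundary. Its constant grows exponentially with the initial energy, whereas that of \cite{LWXZZ} grows linearly. Theorem~\ref{B} uses complex solutions, a curved metric and a variable mass. It disproves asymptotic compactness under the GCC in that class, but it does not disprove mixing. We do not know whether it has an analogue for real solutions.

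\subsection{Overview of the proof}

\subsubsection{Asymptotic compactness}
The main step toward Theorem~\ref{A} is deterministic. It holds for real and for complex solutions.

\begin{theorem}[{\bf Asymptotic compactness}]\label{AC}
In the flat setting, assume {\rm(GCC)} and {\rm(NP)}, and let $R>0$. There are a ball $\mathscr B$ of $\cH^{2/3}$ and $C,\kappa>0$ such that every solution of \eqref{eq} with $\|f\|_{L^\infty(\R^+;H^1)}\le R$ satisfies
$$
\dist_{\cH}(u[t],\mathscr B)\le Ce^{CE_u(0)-\kappa t},\qquad t\ge0 .
$$
Moreover, those solutions that start in a given bounded subset of $\cH^{2/3}$ remain in a bounded subset of $\cH^{2/3}$.
\end{theorem}

We use the degenerate multiplier $h_i\nu_i$. It does not control the energy, but it controls $\|u\|_{L^4_{t,x}}$ and the single derivative $\nu_i\cdot\nabla u$. The norm $L^4_{t,x}$ is critical for the cubic equation, so the nonlinear term is neither small nor compact. We show that it nevertheless cannot bend the rays. Interactions between transversal waves are weak, because the bound on $\nu_i\cdot\nabla u$ confines the directions to a null subset of the sphere. Interactions between almost parallel waves may be strong, but they preserve the direction. The GCC then applies.

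\subsubsection{The counterexample}
The solutions of Theorem~\ref{B} are beams that circulate in a thin tube. Their own pressure bends the streamlines away from the geodesics. We stir the cross-section of the tube by vector fields that preserve the flux of the beam. The beam remains a solution up to an exponentially small error, while a suitable finite sequence of stirrings expels every geodesic.

\subsection{Organization of the paper}
Section~\ref{S2} collects estimates for waves on the flat torus. Section~\ref{S3} proves propagation of compactness with a critical potential, which is applied in Section~\ref{S4} to prove Theorem~\ref{AC}. Theorem~\ref{B} is proved in Section~\ref{S5}, independently of the rest, and Theorem~\ref{A} in Section~\ref{S6}. Outside Section~\ref{S5} we work in the flat setting.

\section{Dispersive estimates and linear waves}\label{S2}

Regard $u$ as a function with values in $\R^N$, $N\in\{1,2\}$, and put $\Lambda=(1-\Delta)^{1/2}$. If $\partial_t^2u+\Lambda^2u=F$, then $\psi=u+i\Lambda^{-1}\partial_tu$ takes values in $\mathbb C^N$ and satisfies
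\begin{equation}\label{half}
(\partial_t+i\Lambda)\psi=i\Lambda^{-1}F,\qquad u=\re\psi .
\end{equation}
We call $F$ the \emph{source} of $\psi$. For a bounded interval $I$, let $\cX=C(I;H^{1/2})\cap L^4(I\times\T^3)$. The Strichartz estimates \cite{Kap,CK} state that, for $t_0\in I$,
\begin{align}
\|\psi\|_{\cX}&\lesssim\|\psi(t_0)\|_{H^{1/2}}+\|F\|_{L^{4/3}_{t,x}+L^1H^{-1/2}},\label{str}\\
\|\psi\|_{L^3L^{18}}&\lesssim\|\psi(t_0)\|_{H^1}+\|F\|_{L^1L^2}.\label{str2}
\end{align}
The same constants work on subintervals of $I$. We denote by $U(t)$ the group on $\cH$ generated by $\partial_t^2u+\Lambda^2u+a\partial_tu=0$.

\subsection{The linear problem}

\begin{lemma}\label{linear}
Assume {\rm(GCC)}. There are $T_0,\varrho,\kappa>0$ and a real function $\vartheta\in C_c^\infty(\{a>0\})$ with the following properties.
\begin{enumerate}
\item For all $x\in\T^3$ and $e\in\Sp^2$ there is $t\in[0,T_0]$ such that $\vartheta=1$ on $B(x+te,2\varrho)$.
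\item For $s\in\{1/2,1\}$, $\ \|g\|_{H^s}\lesssim\|\vartheta e^{-it\Lambda}g\|_{L^2(0,T_0;H^s)}+\|g\|_{L^2}$.
\item For $s\in[0,1]$ and $t\ge0$, $\ \|U(t)\|_{\mathcal L(\cH^s)}\lesssim e^{-\kappa t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from the compactness of $\T^3\times\Sp^2$. Together with Egorov's theorem, it shows that $\int_0^{T_0}e^{it\Lambda}\vartheta\Lambda^{2s}\vartheta e^{-it\Lambda}dt$ is a positive elliptic operator of order $2s$. G\aa rding's inequality gives (2). Assertion (3) is \cite[Proposition 2.3]{JL}.
\end{proof}

The next lemma is a transversal bilinear estimate, proved by the counting method of \cite{Bou}. We say that $g$ has \emph{directions in} $\Theta\subset\Sp^2$ if $\xi/|\xi|\in\Theta$ on the support of $\hat g$. The $\delta$-neighborhood of $\Theta$ in $\Sp^2$ is denoted by $\Theta^\delta$.

\begin{lemma}\label{bilinear}
Let $\dist(\Theta,\Theta')\ge\eta\ge4\delta>0$. Let $g,g'$ be scalar functions with directions in $\Theta,\Theta'$ respectively, and with frequencies $|\xi|\ge4/\delta$. Then
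$$
\|e^{-it\Lambda}g\cdot e^{-it\Lambda}g'\|_{L^2(I\times\T^3)}\le C(\eta,I)\,|\Theta^\delta|^{1/4}\|g\|_{H^{1/2}}\|g'\|_{H^{1/2}}.
$$
\end{lemma}

\begin{proof}
Suppose first that the frequencies of $g$ and $g'$ have dyadic sizes $\lambda$ and $\mu$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the square of the left side is $\lesssim \mathcal N\|g\|_{L^2}^2\|g'\|_{L^2}^2$, where
$$
\mathcal N=\sup_{\zeta,\tau}\#\big\{\xi\in\operatorname{supp}\hat g:\ \zeta-\xi\in\operatorname{supp}\hat g',\ |\langle\xi\rangle+\langle\zeta-\xi\rangle-\tau|\le1\big\}.
$$
The unit cubes centered at these points lie in the set of $\xi=\rho e$ such that
$$
\rho\lesssim\lambda,\qquad e\in\Theta^\delta,\qquad e':=\frac{\zeta-\xi}{|\zeta-\xi|}\in(\Theta')^\delta,\qquad \big|\rho+|\zeta-\rho e|-\tau\big|\le C .
$$
The function $\rho\mapsto\rho+|\zeta-\rho e|$ is nondecreasing, and on this set its derivative is $1-e\cdot e'\ge\eta^2/8$. Polar coordinates give $\mathcal N\lesssim_\eta\lambda^2|\Theta^\delta|$. Exchanging $g$ and $g'$ gives $\mathcal N\lesssim_\eta\mu^2$. In terms of the $H^{1/2}$ norms, the constant is therefore
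$$
\lesssim_\eta\min\big\{|\Theta^\delta|^{1/2}(\lambda/\mu)^{1/2},(\mu/\lambda)^{1/2}\big\}.
$$
Its sum over the dyadic values of $\lambda/\mu$ is $\lesssim|\Theta^\delta|^{1/4}$. Schur's test finishes the proof.
\end{proof}

\subsection{The nonlinear problem}
We need a standard case of the smoothing property found in \cite{DLZ}.

\begin{lemma}\label{smoothing}
Let $u$ solve \eqref{eq} on $[0,T]$, with $E_u(0)\le R$ and $\|f\|_{L^\infty H^1}\le R$. Then
$$
\|f-|u|^2u\|_{L^1(0,T;H^{2/3})}\le C(R,T).
$$
\end{lemma}

\begin{proof}
The energy is bounded on $[0,T]$. Hence the source $f-a\partial_tu-|u|^2u$ is bounded in $L^1L^2$, and \eqref{str2} bounds $u$ in $L^3L^{18}$. The fractional Leibniz rule and the embedding $H^1\subset W^{2/3,18/7}$ give $\||u|^2u\|_{H^{2/3}}\lesssim\|u\|_{L^{18}}^2\|u\|_{H^1}$.
\end{proof}

\section{Propagation of compactness with a critical potential}\label{S3}

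\subsection{Result and outline of proof}
Assume (GCC) and let $I=[0,T_0]$. Fix a closed set $\Sigma\subset\Sp^2$ of measure zero. Let $\Pi_\delta$ be the projection onto the frequencies $\xi\ne0$ with $\xi/|\xi|\notin\Sigma^\delta$.

\begin{definition}
A sequence $g_n$ is \emph{concentrated on $\Sigma$} if it is bounded in $H^{1/2}$, tends to zero in $L^2$, and satisfies $\Pi_\delta g_n\to0$ in $H^{1/2}$ for every $\delta>0$. A sequence $\psi_n\in\cX$ is \emph{admissible} if $\psi_n(t)$ has these three properties uniformly in $t\in I$, and the sources of $\psi_n$ are bounded in $L^{4/3}_{t,x}$.
\end{definition}

\begin{proposition}\label{prop}
Let $V_n$ be real matrix-valued functions, bounded in $L^2(I\times\T^3)$. Let $t_0\in I$, let $g_n$ be concentrated on $\Sigma$, and let $\psi_n\in\cX$ solve
\begin{equation}\label{pot}
(\partial_t+i\Lambda)\psi_n=i\Lambda^{-1}(V_n\re\psi_n),\qquad\psi_n(t_0)=g_n .
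\end{equation}
If $\vartheta\psi_n\to0$ in $L^2(I;H^{1/2})$, then $\psi_n\to0$ in $\cX$.
\end{proposition}

We first show that angular cutoffs asymptotically commute with \eqref{pot}. We then follow each narrow angular sector along its rays until they reach $\{\vartheta=1\}$.

Define the real-linear operator
$$
\cK_n\psi(t)=i\int_{t_0}^te^{-i(t-s)\Lambda}\Lambda^{-1}(V_n\re\psi)(s)\,ds .
$$
Split $I$ into a bounded number of intervals $I_j$ on which $\|V_n\|_{L^2}\le\varepsilon$, numbered outward from $t_0$ by $j=\pm1,\pm2,\dots$. By \eqref{str}, $\cK_n$ has norm $O(\varepsilon)$ for the equivalent norm $\sum_j2^{-|j|}\|\psi\|_{\cX(I_j)}$. Consequently,
\begin{equation}\label{neumann}
\|\cK_n^k\|_{\mathcal L(\cX)}\le C2^{-k},
\end{equation}
uniformly in $n$ and $t_0$. In particular, \eqref{str} remains true with the potential $V_n$ added to the equation, with a constant independent of $n$.

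\subsection{Angular cutoffs}
For a real $m\in C^\infty(\Sp^2)$, let $Q$ be the Fourier multiplier with symbol $m(\xi/|\xi|)$, set to zero at $\xi=0$. It is self-adjoint, and bounded on $L^p$ for $1<p<\infty$.

We shall approximate by piecewise free waves. Given $\psi$ with source $F$, split $I$ into $k$ intervals that carry equal parts of $\int|F|^{4/3}$. On each of them, let $\psi^{(k)}$ be the free wave that agrees with $\psi$ at the left endpoint. Summing the fourth powers of \eqref{str} gives
\begin{equation}\label{piece}
\|\psi-\psi^{(k)}\|_{L^4_{t,x}}\lesssim k^{-1/2}\|F\|_{L^{4/3}_{t,x}} .
\end{equation}
In particular, for sequences with sources bounded in $L^{4/3}_{t,x}$, convergence to zero in $C(I;H^{1/2})$ implies convergence to zero in $\cX$.

\begin{lemma}\label{comm}
If $\psi_n$ is admissible, then $Q\cK_n\psi_n-\cK_nQ\psi_n\to0$ in $\cX$, and $\cK_n\psi_n$ is admissible.
\end{lemma}

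\begin{proof}
{\bf Step 1 (Reduction to a null form).} For a free wave $z=e^{-it\Lambda}g'$ we have
$$
(\cK_n\psi(t),z(t))_{H^{1/2}}=i\int_{t_0}^t(V_n\re\psi,z)_{L^2}\,ds .
$$
In view of the remark after \eqref{piece}, the first assertion follows if we prove, for scalar components, that
\begin{equation}\label{null}
\sup_{\|g'\|_{H^{1/2}}\le1}\|\mathcal B(\psi_n,z)\|_{L^2_{t,x}}\to0,\qquad \mathcal B(\psi,z)=(\re\psi)\,Qz-(\re Q\psi)\,z .
\end{equation}
Like the null forms of Klainerman--Machedon \cite{KM}, $\mathcal B$ vanishes on parallel waves. It is bounded from $L^4\times L^4$ to $L^2$. By \eqref{piece}, it suffices to prove \eqref{null} for $\psi_n=e^{-it\Lambda}g_n$ with $g_n$ concentrated on $\Sigma$.

\smallskip\noindent{\bf Step 2 (Free waves).} Fix $\eta\ge4\delta>0$. The frequencies of $g'$ below $4/\delta$ contribute $O_\delta(\|g_n\|_{L^2})=o(1)$. Up to another error $o(1)$, we may assume that $g_n$ has frequencies at least $4/\delta$ and directions in $\Sigma^\delta$.

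Partition $\Sp^2$ into cells of diameter at most $\eta$, so that each cell is within distance $\eta$ of $O(1)$ others. Decompose $g_n=\sum g_{n,\alpha}$ and $g'=\sum g'_\beta$ accordingly. The form $\mathcal B$ does not change when a real constant is subtracted from $m$. So if two cells are within distance $\eta$, we may assume that $|m|\lesssim\eta$ on both. By \eqref{str}, all such pairs together contribute
$$
\lesssim\eta\sum_{\text{near pairs}}\|g_{n,\alpha}\|_{H^{1/2}}\|g'_\beta\|_{H^{1/2}}\lesssim\eta .
$$
By Lemma~\ref{bilinear}, the remaining pairs contribute at most $C_\eta|\Sigma^{2\delta}|^{1/4}$. Let $n\to\infty$, then $\delta\to0$, and then $\eta\to0$. This proves \eqref{null}.

\smallskip\noindent{\bf Step 3 (Admissibility).} The source $V_n\re\psi_n$ is bounded in $L^{4/3}_{t,x}$ and tends to zero in $L^1_{t,x}$. Hence $\cK_n\psi_n$ is bounded in $\cX$ and tends to zero in $C(I;H^{-1})$, and so in $C(I;L^2)$. Given $\delta$, choose $m$ vanishing near $\Sigma$ and equal to $1$ outside $\Sigma^\delta$. Then $Q\psi_n\to0$ in $\cX$, and the first assertion gives $Q\cK_n\psi_n\to0$. Thus $\Pi_\delta\cK_n\psi_n\to0$ in $C(I;H^{1/2})$.
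\end{proof}

\subsection{Propagation along rays}

\begin{proof}[Proof of Proposition~\ref{prop}]
We have $\psi_n=\sum_k\cK_n^ke^{-i(t-t_0)\Lambda}g_n$, and by \eqref{neumann} the series converges uniformly in $n$. Apply Lemma~\ref{comm} inductively to its terms. It follows that $\psi_n\to0$ in $C(I;L^2)$, and that
\begin{equation}\label{sector}
Q\psi_n-\Psi_n\to0\quad\text{in }\cX,
\end{equation}
where $\Psi_n$ solves \eqref{pot} with data $Qg_n$.

Fix a finite smooth partition of unity $1=\sum\phi_k$ on $\T^3$, with supports of diameter at most $\varrho$. Let $m$ be supported within distance $\eta$ of some $e\in\Sp^2$, and put $\phi(t,x)=\phi_k(x-te)$. Then
$$
(\partial_t+i\Lambda)(\phi\Psi_n)-i\Lambda^{-1}\big(V_n\re(\phi\Psi_n)\big)=i[\phi,\Lambda^{-1}](V_n\re\Psi_n)+(\partial_t\phi+i[\Lambda,\phi])\Psi_n .
$$
The product $V_n\re\Psi_n$ tends to zero in $L^1_{t,x}$ and is bounded in $L^{4/3}_{t,x}$, so it tends to zero in $L^{6/5}_{t,x}$. Since $[\phi,\Lambda^{-1}]$ has order $-2$, the first term on the right tends to zero in $L^1H^{1/2}$.

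Modulo an operator of order $-1$, the operator in the second term equals $\nabla\phi\cdot(-i\nabla\Lambda^{-1}-e)$. By \eqref{sector} and the support of $m$, this term is at most $C\eta\|\Psi_n\|_{\cX}+o(1)$ in $L^1H^{1/2}$. Hence, uniformly in $t_*\in I$,
\begin{equation}\label{tube}
\|\phi\Psi_n\|_{\cX}\le C\|\phi\Psi_n(t_*)\|_{H^{1/2}}+C\eta\|\Psi_n\|_{\cX}+o(1),
\end{equation}
where $C$ does not depend on $e$, $\eta$ or $m$.

By Lemma~\ref{linear}(1), there is an interval of times $t_*$ at which $\vartheta=1$ on the support of $\phi(t_*)$. Moreover,
$$
\vartheta Q\psi_n=Q\vartheta\psi_n+[\vartheta,Q]\psi_n\to0\quad\text{in }L^2H^{1/2},
$$
because $[\vartheta,Q]$ has order $-1$. Average \eqref{tube} over this interval and sum over $k$. The result is $\|\Psi_n\|_{\cX}\le C\eta\|\Psi_n\|_{\cX}+o(1)$. If $\eta$ is small, we conclude that $Q\psi_n\to0$ in $\cX$. A partition of unity on $\Sp^2$ completes the proof, since the mean of $\psi_n$ tends to zero.
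\end{proof}

\section{Asymptotic compactness under geometric control}\label{S4}

\subsection{Result and outline of proof}
Assume (GCC) and (NP). Choose $\phi_i\in C_c^\infty(O_i;[0,1])$ equal to $1$ near $O_i\cap\{a=0\}$, and define
$$
G_u(t)=\int\Big(a|\partial_tu|^2+a|\nabla u|^2+\sum_i\phi_i|\nu_i\cdot\nabla u|^2+|u|^4\Big)+\|\partial_tu\|_{H^{-1}}^2 .
$$
We first show that a modified energy is dissipated at rate $G_u$. This uses only (NP). We then use (GCC) to show that $G_u$ is large on average whenever the energy is large.

\begin{theorem}[{\bf Nonlinear observability}]\label{obs}
For every $L>0$ there is $C(L)>0$ such that every solution of \eqref{eq} on $[0,T_0]$ satisfies
$$
\int_0^{T_0}G_u\,dt\le L,\quad\|f\|_{L^2_{t,x}}\le L\qquad\Longrightarrow\qquad E_u(0)\le C(L).
$$
\end{theorem}

\subsection{A degenerate multiplier}
The following estimate is of Morawetz type \cite{Mor}.

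\begin{lemma}\label{pressure}
There are a functional $\mathcal F$ on $\cH$ and $c,C_0>0$ such that every solution of \eqref{eq} with $f\in L^\infty H^1$ satisfies
$$
\tfrac12E_u(t)\le\mathcal F(u[t])\le2E_u(t),\qquad\frac d{dt}\mathcal F(u[t])\le-cG_u(t)+C_0\big(1+\|f(t)\|_{H^1}^2\big).
$$
\end{lemma}

\begin{proof}
By approximation we may compute with smooth solutions. Write $D=\int a|\partial_tu|^2$, and let $X=\sum\phi_ih_i\nu_i$. Near $O_i\cap\{a=0\}$ we have $\partial_jX_k=(\nu_i)_j(\nu_i)_k$ and $\dv X=1$. Away from these neighborhoods $a$ is bounded below. So for a large constant $A$ and all $\xi\in\R^3$,
\begin{equation}\label{positive}
\partial_jX_k\,\xi_j\xi_k+Aa|\xi|^2\ge\sum_i\phi_i(\nu_i\cdot\xi)^2+a|\xi|^2,\qquad\tfrac14\dv X+Aa\ge\tfrac14 .
\end{equation}
Set $w=\frac12\dv X+Aa$ and $M_0=\int\partial_tu\cdot(X\cdot\nabla u+wu)$. Integration by parts gives
\begin{align*}
M_0'={}&-\int\big(\partial_jX_k\,\partial_ju\cdot\partial_ku+Aa|\nabla u|^2+(\tfrac14\dv X+Aa)|u|^4\big)+AD\\
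&+\int(\tfrac12\Delta w-Aa)|u|^2+\int(f-a\partial_tu)\cdot(X\cdot\nabla u+wu).
\end{align*}
In the term containing $f$, move the derivative off $u$. The second line is then at most
$$
\tfrac12\int a|\nabla u|^2+C\big(D+\|u\|_{L^2}^2+\|f\|_{H^1}^2\big).
$$
Using \eqref{positive} and $C\|u\|_{L^2}^2\le\frac18\|u\|_{L^4}^4+C'$, we obtain
$$
M_0'\le-\tfrac18\int\Big(a|\nabla u|^2+\sum_i\phi_i|\nu_i\cdot\nabla u|^2+|u|^4\Big)+C\big(D+1+\|f\|_{H^1}^2\big).
$$
Next, $M_1=-(\partial_tu,\Lambda^{-2}u)_{L^2}$ satisfies
\begin{align*}
M_1'&=-\|\partial_tu\|_{H^{-1}}^2+\|u\|_{L^2}^2+(|u|^2u+a\partial_tu-f,\Lambda^{-2}u)_{L^2}\\
&\le-\|\partial_tu\|_{H^{-1}}^2+C\big(\|u\|_{L^4}^4+D+1+\|f\|_{L^2}^2\big).
\end{align*}
Finally, $E_u'\le-D+\frac12\varepsilon^2\|\partial_tu\|_{H^{-1}}^2+\frac12\varepsilon^{-2}\|f\|_{H^1}^2$ and $|M_0|+|M_1|\le CE_u$. Therefore $\mathcal F=E_u+\varepsilon M_0+\varepsilon^2M_1$ has the required properties for small $\varepsilon$.
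\end{proof}

\subsection{Nonlinear observability}

\begin{proof}[Proof of Theorem~\ref{obs}]
Suppose that $u_n,f_n$ satisfy the hypotheses on $I=[0,T_0]$ and that $E_{u_n}(0)\to\infty$. Let $\psi_n=u_n+i\Lambda^{-1}\partial_tu_n$. Its source is $r_n-|u_n|^2u_n$, where $r_n=f_n-a\partial_tu_n$ is bounded in $L^2_{t,x}$ and the cubic term is bounded in $L^{4/3}_{t,x}$. Let $\Sigma$ be the union of the great circles $\nu_i^\perp\cap\Sp^2$.

\smallskip\noindent{\bf Step 1 (Boundedness in $H^{1/2}$).}
The bound on $\int G_{u_n}$ shows that $\psi_n$ is bounded in $L^2_{t,x}$. We claim that
\begin{equation}\label{H1bounds}
\vartheta\psi_n\ \text{ and }\ \Pi_\delta u_n\ \text{ are bounded in }L^2(I;H^1),\quad\text{for each }\delta>0 .
\end{equation}
For the first, write $\vartheta\Lambda^{-1}\partial_tu_n=\Lambda^{-1}(\vartheta\partial_tu_n)+[\vartheta,\Lambda^{-1}]\partial_tu_n$. For the second, $(1-\sum\phi_i)u_n$ is bounded in $L^2H^1$ and $\nu_i\cdot\nabla(\phi_iu_n)$ is bounded in $L^2_{t,x}$, while $|\nu_i\cdot\xi|\gtrsim\delta|\xi|$ on the frequencies retained by $\Pi_\delta$.

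By \eqref{str}, $\psi_n-e^{-it\Lambda}\psi_n(0)$ is bounded in $\cX$. Hence $\psi_n(0)$ is bounded in $L^2$, and then in $H^{1/2}$ by Lemma~\ref{linear}(2). So $\psi_n$ is bounded in $\cX$.

\smallskip\noindent{\bf Step 2 (Compactness in $H^{1/2}$).}
By \eqref{half} and the Arzel\`a--Ascoli theorem, we may assume that $\psi_n\to\psi$ in $C(I;L^2)$ and $r_n\rightharpoonup r$ in $L^2_{t,x}$. Let $u=\re\psi$. Since $u_n\to u$ in $L^3_{t,x}$, the source of $\psi$ is $r-|u|^2u$, and $\psi\in\cX$. The difference $\tilde\psi_n=\psi_n-\psi$ has source
$$
F_n=V_n\re\tilde\psi_n+r_n-r,\qquad|V_n|\lesssim|u_n|^2+|u|^2 .
$$
Thus $V_n$ is bounded in $L^2_{t,x}$. By \eqref{H1bounds} and interpolation, $\vartheta\tilde\psi_n$ and $w_n=\Pi_\delta(u_n-u)$ tend to zero in $L^2H^{1/2}$. The function $w_n$ is real, since $\Sigma=-\Sigma$, and
$$
\frac d{dt}(\partial_tw_n,\Lambda^{-1}w_n)_{L^2}=\|\partial_tw_n\|_{H^{-1/2}}^2-\|w_n\|_{H^{1/2}}^2+(F_n,\Lambda^{-1}w_n)_{L^2}.
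$$
Integrate this identity over $I$. The boundary terms and the last term tend to zero, because $\tilde\psi_n\to0$ in $C(I;L^2)$. Therefore $\Pi_\delta\tilde\psi_n\to0$ in $L^2H^{1/2}$. Along a diagonal subsequence, there is a time $t_0$ at which $g_n=\tilde\psi_n(t_0)$ is concentrated on $\Sigma$.

The Duhamel operator is compact from $L^2_{t,x}$ into $C(I;H^{3/4})\subset\cX$, so the contribution of $r_n-r$ tends to zero in $\cX$. By \eqref{neumann}, $\tilde\psi_n$ differs by $o(1)$ in $\cX$ from the solution of \eqref{pot} with data $g_n$. Proposition~\ref{prop} gives $\tilde\psi_n\to0$ in $\cX$. In particular, $u_n\to u$ in $L^4_{t,x}$.

\smallskip\noindent{\bf Step 3 (Boundedness in $H^1$).}
Given $\varepsilon\in(0,1)$, write $u_n=v+v_n$ for large $n$, where $v$ is a fixed smooth function and $\|v_n\|_{L^4_{t,x}}\le\varepsilon$. Let $Y_n=\|\Lambda^{1/2}\psi_n\|_{\cX}$, which is finite by \eqref{str}. The difference $|u_n|^2u_n-|v_n|^2v_n$ is bounded in $L^2_{t,x}$ by a constant $C_\varepsilon$. By the fractional Leibniz rule,
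$$
\|\Lambda^{1/2}(|v_n|^2v_n)\|_{L^{4/3}_{t,x}}\le C\varepsilon^2Y_n+C_\varepsilon .
$$
Hence \eqref{str} yields
$$
\|\Lambda^{1/2}(\psi_n-e^{-it\Lambda}\psi_n(0))\|_{\cX}\le C\varepsilon^2Y_n+C_\varepsilon .
$$
Now Lemma~\ref{linear}(2) with $s=1$ and \eqref{H1bounds} give $\|\psi_n(0)\|_{H^1}\le C\varepsilon^2Y_n+C_\varepsilon$. Consequently $Y_n\le C\varepsilon^2Y_n+C_\varepsilon$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ this bounds $Y_n$, which contradicts $E_{u_n}(0)\to\infty$.
\end{proof}

\subsection{Global dissipativity and attraction}

\begin{proof}[Proof of Theorem~\ref{AC}]
Write $\mathcal F(t)=\mathcal F(u[t])$, and set
$$
K=C_0(1+R^2)T_0,\qquad L=\max\{(K+1)/c,\ RT_0^{1/2}\}.
$$
By Lemma~\ref{pressure}, $\mathcal F$ increases by at most $K$ on any interval of length $T_0$. If $\mathcal F(t)>2C(L)$, then Theorem~\ref{obs} gives $\int_t^{t+T_0}G_u>L$, so $\mathcal F(t+T_0)\le\mathcal F(t)-1$. By induction,
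$$
\mathcal F(nT_0)\le\max\{\mathcal F(0)-n,\ 2C(L)+K\}.
$$
Thus $E_u(t)\le C(1+E_u(0))$ for all $t$, and $E_u(t)\le C$ for $t\ge\tau:=T_0(2E_u(0)+1)$. For $t\ge\tau$ we have
\begin{equation}\label{duh}
u[t]=U(t-\tau)u[\tau]+\int_\tau^tU(t-s)\big(0,f-|u|^2u\big)(s)\,ds .
\end{equation}
Apply Lemma~\ref{smoothing} on unit intervals and use Lemma~\ref{linear}(3). The integral stays in a fixed ball $\mathscr B$ of $\cH^{2/3}$, and the first term is $O(e^{-\kappa(t-\tau)})$ in $\cH$. This proves the estimate for $t\ge\tau$. For $t\le\tau$ it follows from the bound on $E_u(t)$. The last assertion follows from \eqref{duh} with $\tau$ replaced by $0$.
\end{proof}

\section{Failure of asymptotic compactness under geometric control}\label{S5}

This section proves Theorem~\ref{B} in three steps. We construct a planar Hamiltonian system with no trapped orbit, realize it as a limit of geodesic flows, and build the standing waves.

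\subsection{Emptying a potential well}
For $y\in\R^2$ let
$$
v(y)=1-y_1^2-4y_2^2,\qquad\Omega=\{v>0\}.
$$
A \emph{stirring field} is a vector field $Z=v^{-1}\nabla^\perp b$ with $b\in C_c^\infty(\Omega)$. It satisfies $\dv(vZ)=0$.

\begin{lemma}\label{empty}
There is a smooth family $W(\theta,\cdot)$ of stirring fields, periodic in $\theta$ and supported in a fixed compact subset of $\Omega$, such that no solution of
\begin{equation}\label{reduced}
\frac{dy}{d\theta}=P+W,\qquad\frac{dP}{d\theta}=\tfrac12\nabla v-(D_yW)^{\mathsf T}P
\end{equation}
satisfies $y(\theta)\in\overline\Omega$ for all $\theta\in\R$.
\end{lemma}

\begin{proof}
For $W=0$ the system is a harmonic oscillator with frequencies $1$ and $2$. We call its flow the free flow; it has period $2\pi$. A \emph{kick} is the time-one map of $y'=Z(y)$, $P'=-(DZ)^{\mathsf T}P$ for a stirring field $Z$. Let $\mathcal G$ be the set of finite compositions of kicks and forward free flows. It is a group, because the free flow is periodic and $Z$ can be replaced by $-Z$. Let $\mathcal T\subset\R^4$ be the compact set of points whose free orbit stays over $\overline\Omega$.

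We claim that each point of $\mathcal T$ is sent outside $\overline\Omega\times\R^2$ by some element of $\mathcal G$. Along a free orbit with amplitudes $A_1,A_2$,
$$
v(y(\theta))=\text{const}-\tfrac12A_1^2\cos(2\theta+\alpha_1)-2A_2^2\cos(4\theta+\alpha_2).
$$
This function is constant only if $A_1=A_2=0$, and then it equals $1$. So the orbit cannot stay over $\partial\Omega$, and it reaches a point $(y_0,P_0)$ with $y_0\in\Omega$.

We may assume that $P_0\ne0$. Indeed, if $P_0=0$, we first use a kick to arrange $y_0\ne0$, and then flow freely for a short time. Now take $b$ equal, near $y_0$, to a multiple of the product of the coordinates of $y-y_0$ along and across $P_0$. The corresponding kick fixes $y_0$, and the multiple can be chosen so that $P_0$ is multiplied by an arbitrarily large factor. The free flow then leaves $\overline\Omega$. This proves the claim.

By compactness, finitely many elements $\gamma_1,\dots,\gamma_k\in\mathcal G$ suffice for all of $\mathcal T$. Consider the following sequence of operations:
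$$
\text{free flow for time }2\pi,\quad\gamma_1,\quad\gamma_1^{-1},\quad\gamma_2,\quad\gamma_2^{-1},\quad\dots,\quad\gamma_k .
$$
Every point of $\mathcal T$ is outside $\overline\Omega\times\R^2$ at some stage of it. Replace each kick by \eqref{reduced} on an interval $[\theta_0,\theta_0+\delta]$, with
$$
W=\delta^{-1}\sigma((\theta-\theta_0)/\delta)Z,\qquad\sigma\in C_c^\infty(0,1),\quad\textstyle\int\sigma=1 .
$$
As $\delta\to0$, the resulting map converges to the kick locally uniformly. Hence, for small $\delta$, every point of $\mathcal T$ still leaves $\overline\Omega\times\R^2$. Points outside $\mathcal T$ leave it during the initial free flow. Extending $W$ periodically completes the proof.
\end{proof}

\subsection{The metric and the damping}
Let $\ell$ be the period of $W$. Regard $\overline\Omega$ as a subset of $\T^2=\R^2/(4\Z)^2$. Modify $v$ away from $\overline\Omega$ to obtain a smooth function on $\T^2$ that is negative outside $\overline\Omega$. On $(\R/\ell\Z)\times\T^2$, define for small $\varepsilon>0$
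\begin{equation}\label{metric}
V=\varepsilon^2v,\qquad W_\varepsilon=(1-V)^{-1/2}W,\qquad g=\frac{d\theta^2}{1-V}+\varepsilon^2|dy-W_\varepsilon\,d\theta|^2 .
\end{equation}
Let $a=a(y)\ge0$ be a smooth function with $\{a=0\}=\{v\ge-\varepsilon\}$.

\begin{lemma}
For small $\varepsilon$, the pair $(g,a)$ satisfies {\rm(GCC)}.
\end{lemma}

\begin{proof}
For a covector $(p_\theta,p_y)$, put $\varpi=p_\theta+W_\varepsilon\cdot p_y$ and $P=\varepsilon^{-2}p_y$. Unit speed geodesics satisfy $(1-V)\varpi^2+\varepsilon^2|P|^2=1$ and
$$
\dot\theta=(1-V)\varpi,\qquad\dot y=P+\dot\theta\,W_\varepsilon,\qquad\dot P=\tfrac12\varpi^2\nabla v-\dot\theta\,(D_yW_\varepsilon)^{\mathsf T}P .
$$
In particular, $|\dot y-P|\le C$ and $|\dot P|\le C(1+|P|)$, uniformly in $\varepsilon$.

Suppose that, along a sequence $\varepsilon\to0$, some complete geodesic stays in $\{v\ge-\varepsilon\}$. Then its lift to the $y$-plane stays in a set of diameter less than $3$. This forces a uniform bound on $P$. Indeed, if $|P|$ were very large at some moment, $y$ would move a distance close to $4$ in time $4/|P|$. Therefore $|\varpi|\to1$ uniformly. After reversing and shifting time, we may assume that $\varpi\to1$ and $\theta(0)=0$. A subsequence of the geodesics then converges locally uniformly to a solution of \eqref{reduced} that stays over $\overline\Omega$. This contradicts Lemma~\ref{empty}.
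\end{proof}

\subsection{Standing waves}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix $\varepsilon$ as in the previous lemma, and let $g_0$ be the metric \eqref{metric} with $W=0$. Below, $\lambda\in(2\pi/\ell)\mathbb N$ is large.

\smallskip\noindent{\bf Step 1 (An exact beam over $\Omega$).}
The volume form of $g$ is $\varepsilon^2(1-V)^{-1/2}d\theta\,dy$, and $\nabla_g\theta=(1-V)(\partial_\theta+W_\varepsilon)$. Since $\dv(vW)=0$,
$$
|\nabla_g\theta|_g^2=1-V,\qquad\dv_g(V\nabla_g\theta)=0 .
$$
Let $r=V^{1/2}$ on $\Omega$. These two identities give
\begin{equation}\label{beam}
\Big(-\Delta_g+\frac{\Delta_gr}r\Big)(re^{i\lambda\theta})=\lambda^2(1-V)\,re^{i\lambda\theta}.
\end{equation}
The same holds with $g_0$ in place of $g$.

Choose an open ellipse $\Omega'\Subset\Omega$ that contains the compact set in Lemma~\ref{empty}. Choose $p_0\in C^\infty(\T^2)$ equal to $\Delta_{g_0}r/r$ on $\Omega'$. Define $p=\Delta_gr/r$ over $\Omega'$ and $p=p_0$ elsewhere. This function is smooth, because $g=g_0$ off the support of $W$. Set $q=p+q_0$, with a constant $q_0$ such that $q>0$. By \eqref{beam}, the operator
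$$
\mathcal D=(-\Delta_g+p)-(-\Delta_{g_0}+p_0)
$$
annihilates $re^{i\lambda\theta}$. Its coefficients are supported over a compact subset of $\Omega'$.

\smallskip\noindent{\bf Step 2 (The edge of the beam).}
We solve
\begin{equation}\label{TF}
(-\Delta_{g_0}+p_0)R+R^3=\lambda^2VR,\qquad R=R(y),\quad y\in\T^2 .
\end{equation}
This is a ground state equation in the Thomas--Fermi regime, as in \cite{IM}. Let $e_1>0$ be the first Dirichlet eigenfunction of $-\Delta_{g_0}$ on $\Omega'$, with maximum $1$ and extended by zero. If $\delta^2\le\frac12\inf_{\Omega'}V$ and $\lambda$ is large, then $\delta\lambda e_1$ is a weak subsolution and the constant $\lambda$ is a supersolution. So \eqref{TF} has a smooth solution with
$$
\delta\lambda e_1\le R\le\lambda .
$$
By elliptic regularity, each of its $C^k$ norms grows at most polynomially in $\lambda$.

On $\Omega'$ put $d=R-\lambda r$. Since $(-\Delta_{g_0}+p_0)r=0$ there, we have
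\begin{align*}
\big(-\Delta_{g_0}+p_0+R(R+\lambda r)\big)d&=0\quad\text{on }\Omega',\\
\big(-\Delta_{g_0}+p_0+R^2-\lambda^2V\big)R&=0\quad\text{on }\{v<0\}.
\end{align*}
On compact subsets of these two regions, the zeroth order coefficients are at least $c\lambda^2$. On a small ball $B(y_0,\rho)$ in such a subset, $2\lambda\exp(c'\lambda(|y-y_0|^2-\rho^2))$ is a supersolution if $c'$ is small. The maximum principle gives exponential smallness at $y_0$. Interpolating with the polynomial bounds, we obtain for every $k$
\begin{equation}\label{small}
\|d\|_{C^k(\operatorname{supp}W)}+\|R\|_{C^k(\operatorname{supp}a)}\le C_ke^{-c\lambda}.
\end{equation}

\smallskip\noindent{\bf Step 3 (Conclusion).}
Let $\Phi_\lambda=Re^{i\lambda\theta}$ and $\omega=(\lambda^2+q_0)^{1/2}$. Equation \eqref{TF} says that
$$
(-\Delta_{g_0}+p_0+|\Phi_\lambda|^2)\Phi_\lambda=\lambda^2\Phi_\lambda .
$$
Hence $u=e^{-i\omega t}\Phi_\lambda$ solves \eqref{eq} for the metric $g$, with force $e^{-i\omega t}F_\lambda$, where
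$$
F_\lambda=\mathcal D\Phi_\lambda-i\omega a\Phi_\lambda=\mathcal D(de^{i\lambda\theta})-i\omega aRe^{i\lambda\theta}.
$$
By \eqref{small}, $F_\lambda$ is exponentially small in every $C^k$. The lower bound on $R$ gives $E_u\ge c\lambda^4$. Testing \eqref{TF} with $R$ gives $\|\nabla R\|_{L^2}\lesssim\lambda^2$, and so $E_u\lesssim\lambda^4$.
\end{proof}

In this example $\int|u|^4$ is comparable to the energy, while the dissipation is exponentially small. So the estimate of Lemma~\ref{pressure} has no analogue here.

\section{Exponential mixing under geometric control}\label{S6}

We return to real solutions in the flat setting. The following criterion is \cite[Theorem 2.1]{LWXZZ}. We have replaced its coupling hypothesis by the squeezing property from which it is derived in \cite[Section 6.3 and Appendix A]{LWXZZ}, following Shirikyan \cite{Shi}.

\begin{theorem}[\cite{LWXZZ}]\label{criterion}
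Let $\mathcal Z=\mathcal Z_1\oplus\mathcal Z_2$ be a separable Hilbert space with $\dim\mathcal Z_1<\infty$, and let $S:\cH\times\mathcal Z\to\cH$ be Lipschitz on bounded sets. Let $x_{n+1}=S(x_n,\zeta^n)$, where the $\zeta^n$ are i.i.d. Suppose that their law has compact support $\mathcal E$, and is a product measure whose factor on $\mathcal Z_1$ has a $C^1$ density. Assume the following.
\begin{itemize}
\item[\rm(AC)] There are a compact set $\mathcal Y$, a constant $\kappa>0$ and a measurable function $\mathcal V$, bounded on bounded sets, such that $\dist(x_n,\mathcal Y)\le\mathcal V(x_0)e^{-\kappa n}$ for all inputs in $\mathcal E$. Let $\mathcal Y_\infty$ be the closure of the set reachable from $\mathcal Y$ with such inputs.
\item[\rm(I)] There is $z\in\mathcal Y$ such that, for each $\varepsilon>0$, some $m$ satisfies $\inf_{x_0\in\mathcal Y_\infty}\mathbb P(\|x_m-z\|<\varepsilon)>0$.
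\item[\rm(C)] There are $C,d>0$ such that, for $x,x'\in\mathcal Y_\infty$ with $\|x-x'\|\le d$, one can find a $C^1$ map $\Phi:\mathcal Z\to\mathcal Z_1$, with supremum and Lipschitz constant at most $C\|x-x'\|$, satisfying
$$
\|S(x,\zeta)-S(x',\zeta+\Phi(\zeta))\|\le\tfrac14\|x-x'\|,\qquad\zeta\in\mathcal E .
$$
\end{itemize}
Then there is a unique invariant measure $\mu_*$, it has compact support, and $\|\mathscr D(x_n)-\mu_*\|_L^*\le C(1+\mathcal V(x_0))e^{-\beta n}$ for some $C,\beta>0$.
\end{theorem}

We also use a unique continuation property that comes from Carleman estimates \cite{Zhang}. In the following form it is contained in \cite[Lemma 5.2(1) and Remark 5.3]{LWXZZ}.

\begin{lemma}\label{ucp}
For each smooth bounded domain $D\subset\R^3$ there is $T_D$ with the following property. Let $T>T_D$ and $p\in L^\infty((0,T)\times D)$. If $\varphi\in C([0,T];L^2)\cap C^1([0,T];H^{-1})$ solves $\partial_t^2\varphi-\Delta\varphi-a\partial_t\varphi+p\varphi=0$ and vanishes near $[0,T]\times\partial D$, then $\varphi=0$.
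\end{lemma}

In Sections~\ref{S61} and \ref{S62} we assume (GCC) and prove Theorem~\ref{A}(1). Choose a smooth domain $D$ with $\{\chi=0\}\Subset D\Subset(0,2\pi)^3$. Choose $T_*>T_D$ such that $\|U(T)\|_{\mathcal L(\cH)}\le1/16$ for $T\ge T_*$.

For $\zeta\in\ell^1$, let $S(x,\zeta)=u[T]$, where $u$ solves \eqref{eq} with $u[0]=x$ and $f=\chi\sum\zeta_j\varphi_j$. Since $H^1\subset L^6$, the map $S$ is smooth, and its derivatives are bounded on bounded sets. Let $\mathcal Z$ be the space of sequences supported in $\{j:b_j>0\}$ with $\sum\zeta_j^2/b_j<\infty$. It embeds continuously in $\ell^1$. The support $\mathcal E$ of the law of $\zeta^n=(b_j\xi_j^n)_j$ is compact in $\mathcal Z$ and contains $0$. We take for $\mathcal Z_1$ the span of the first $J$ coordinates, with $J$ chosen below.

\subsection{Asymptotic compactness and irreducibility}\label{S61}
Theorem~\ref{AC} with $R=B$ gives (AC), with $\mathcal V=Ce^{CE}$ and with $\mathcal Y$ a closed ball of $\cH^{2/3}$ centered at $0$. It also shows that $\mathcal Y_\infty$ lies in a ball $\mathcal Y'$ of $\cH^{2/3}$ that depends only on $B$.

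By \cite[Theorem 1.1]{JL}, under (GCC) the solutions with $f=0$ tend to zero in $\cH$, uniformly on bounded sets. Since $S$ is Lipschitz on bounded sets and $0\in\mathcal E$, hypothesis (I) holds with $z=0$.

\subsection{Coupling condition}\label{S62}
We use a regularized right inverse as in \cite{KNS}, applied to the compact part of the linearized flow; compare \cite{CXZ}.

Let $\mathcal U$ be the closure in $C([0,T]\times\T^3)$ of the set of solutions with $u[0]\in\mathcal Y'$ and $\|\zeta\|_{\ell^1}\le B$. These solutions are bounded in $C([0,T];\cH^{2/3})$, so $\mathcal U$ is compact. Consider the linearized equation
$$
\partial_t^2w+\Lambda^2w+a\partial_tw+3u^2w=\chi\sum_{j\le J}z_j\varphi_j,\qquad w[0]=h .
$$
Write its solution at time $T$ as $w[T]=U(T)h+K(u)h+A_J(u)z$, with $z\in\R^J$. The operators $K$ and $A_J$ depend continuously on $u\in\mathcal U$. The operator $K(u)$ is compact, because $h\mapsto w$ is compact from $\cH$ into $L^1L^2$.

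The union over $J$ of the ranges of $A_J(u)$ is dense in $\cH$. Indeed, a vector orthogonal to all of them determines a solution $\varphi$ of the adjoint equation with $\chi\varphi=0$. By Lemma~\ref{ucp} with $p=1+3u^2$, this solution vanishes, and so does the vector.

Let $\Gamma_J=(1+JA_JA_J^*)^{-1}$. These operators lie between $0$ and $1$ and decrease with $J$. They tend strongly to zero, since
$$
(\Gamma_Jy,y)=\min_{z\in\R^J}\big(\|y-A_Jz\|^2+|z|^2/J\big).
$$
As $K$ is compact, the continuous functions $u\mapsto\|K^*\Gamma_JK\|$ decrease to zero on $\mathcal U$. By Dini's theorem there is $J$, independent of the sequence $(b_j)$, such that
$$
\|\Gamma_JK\|\le\|K^*\Gamma_JK\|^{1/2}\le\tfrac1{16}\quad\text{on }\mathcal U .
$$

Now let $x,x'\in\mathcal Y_\infty$ and $h=x'-x$. Define $\Phi(\zeta)=-JA_J^*\Gamma_JKh$, with the operators evaluated along the solution issued from $(x,\zeta)$. Multiply this map by a smooth cutoff in $\|\zeta\|_{\mathcal Z}^2$ that equals $1$ on $\mathcal E$. The result is a $C^1$ map whose supremum and Lipschitz constant are $O(\|h\|)$. For $\zeta\in\mathcal E$, Taylor's formula gives
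$$
S(x',\zeta+\Phi(\zeta))-S(x,\zeta)=U(T)h+\Gamma_JKh+O(\|h\|^2).
$$
The right side has norm at most $\frac14\|h\|$ when $\|h\|$ is small. This is (C), and Theorem~\ref{criterion} yields Theorem~\ref{A}(1).

\subsection{Necessity of geometric control}
Suppose that $a=0$ on a line $x_0+\R e$. We use the classical wave packets of \cite{Ral}. Fix a nonzero $b\in C_c^\infty(\R^3)$. Let $x_k\in\cH$ be the unit vector for which $\psi(0)$ is a positive multiple of $b(\sqrt k(x-x_0))e^{ike\cdot x}$. Then $x_k\rightharpoonup0$, and the energy of the undamped linear wave $v_k$ with data $x_k$ concentrates at $x_0+te$. Hence $a\partial_tv_k\to0$ in $L^2_{\rm loc}L^2$. It follows that, for each fixed $t$,
$$
U(t)x_k\rightharpoonup0,\qquad\|U(t)x_k\|_{\cH}\to1 .
$$

Let $u_k$ solve \eqref{eq}, \eqref{noise} with data $x_k$, and fix $t=nT$. By Lemma~\ref{smoothing}, $u_k[t]-U(t)x_k$ lies almost surely in a fixed bounded subset of $\cH^{2/3}$, which is relatively compact in $\cH$. So for every compact $\mathcal Y\subset\cH$ we have $\dist(u_k[t],\mathcal Y)\ge1-o(1)$ as $k\to\infty$, uniformly in the noise.

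Given $\mu$, choose $\mathcal Y$ with $\mu(\mathcal Y)\ge1/2$, and test with $\frac12\min\{1,\dist(\cdot,\mathcal Y)\}$. This gives
$$
\liminf_{k\to\infty}\|\mathscr D(u_k[nT])-\mu\|_L^*\ge\tfrac14,
$$
which proves Theorem~\ref{A}(2). \qed

\end{document}
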